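# Sampling with and without replacement: sharp relative entropy bounds and extremal urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact expansion of the relative entropy $D$ between drawing $k$ balls without and with replacement from an urn of $n$ balls. It yields a two-sided bound, valid for all $k\le n$, that strictly improves the main theorem of Johnson, Gavalakis and Kontoyiannis throughout its range $2\le k\le n/2$. It also determines $D$ within a factor $2n/(n-1)$ for every urn and every $k$. We prove that $D$ is Schur-convex in the composition of the urn when $k-2\le\theta(n-2)$, where $\theta=0.5905\ldots$ is best possible. This gives the optimal composition-free bound in that range, and the exact minimax error of the finite de Finetti theorem in relative entropy.

## 1. Introduction

An urn contains $n$ balls in $c\ge2$ colours, with counts $\boldsymbol\ell=(\ell_1,\dots,\ell_c)$, where $\ell_1\ge\dots\ge\ell_c\ge1$. We draw $k$ balls and put $r=n-k$. Let $D=D(n,k,\boldsymbol\ell)$ be the relative entropy, in nats, of the multivariate hypergeometric law of the colour counts with respect to the corresponding multinomial law. Its value is the same if we record the sequence of colours instead of the counts. Since $D=0$ for $k=1$, we assume $2\le k\le n$.

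### Previous results

Stam [1] proved
$$D\le\frac{(c-1)k(k-1)}{2(n-1)(r+1)},\tag{1}$$
and Harremoës and Matúš [2] proved, for $k<n$,
$$D\le(c-1)\Big(\log\frac{n-1}{r}-\frac kn+\frac1{r+1}\Big).\tag{2}$$
These papers also give lower bounds of order $(c-1)k^2/n^2$.

The main theorem of Johnson, Gavalakis and Kontoyiannis [3, Theorem 1.1] states that, for $k\le n/2$,
$$D\le\frac{c-1}2\Big(\log\frac nr-\frac k{n-1}\Big)+\frac{k(2n+1)}{12(n-1)r}\sum_i\frac1{\ell_i}+\frac1{360}\Big(\frac{n^3}{r^3}-1\Big)\sum_i\frac1{\ell_i^3}.\tag{3}$$
They give a separate bound for two colours, one of them rare [3, Proposition 1.2]. They also deduce a finite de Finetti theorem from (1), and ask whether its linear dependence on $c$ is optimal.

The bound $\log\big(n^k(n-k)!/n!\big)$, which is sharp for $c=n$, appears in [5, 6]. The recent papers [7, 8] treat the stronger $\chi^2$- and max-divergences, and do not sharpen (1)–(3). Matúš [4] gave composition-dependent estimates of the information shared between draws. I have consulted only the abstract of [4] and make no term-by-term comparison with it.

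### New results

Write $(x)_j$ and $x^{\overline j}$ for falling and rising factorials, and $H_m$ for harmonic numbers. Put
$$T_0=H_n-H_r-\frac kn,\qquad T_1=\frac{k(k-1)}{n(r+1)},\qquad T_2=\Big(2+\frac n{r+2}\Big)T_1 .$$

**Theorem 1.** *For every urn and all $2\le k\le n$, we have $|D-A|\le\mathcal E$, where*
$$A=\frac{c-1}2T_0+\frac{T_1}{12}\Big(\sum_i\frac1{\ell_i+1}-\frac1{n+1}\Big),\qquad \mathcal E=\frac{5T_2}{12}\sum_i\frac1{(\ell_i+1)(\ell_i+2)}.$$
*If $k\le n/2$, then*
$$D\le A+\mathcal E\le\frac{c-1}2T_0+\frac{T_1}3\sum_i\frac1{\ell_i},\tag{4}$$
*and the last expression is strictly smaller than the right side of (3), even when the third term of (3) is deleted.*

If $k/n$ stays away from $1$, the theorem gives $D=A\,(1+O(\ell_c^{-2}))$, uniformly in $k$ and $c$. So $T_1/12$ is the true coefficient of $\sum_i1/\ell_i$. The coefficient in (3) is larger by a factor exceeding $2n/k$.

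The next result covers all regimes, including rare colours and nearly exhaustive samples. Let $w_j=(k)_j/(n)_j$ for $0\le j\le k$, and $w_j=0$ for $j>k$. Define
$$h_j(\ell)=\min\Big\{1,\frac\ell{j-1}\Big\},\qquad \lambda(\ell)=\sum_{j\ge2}\frac{w_j}j\,h_j(\ell),\qquad\Lambda=\sum_{i=2}^c\lambda(\ell_i).$$
The largest colour is omitted from $\Lambda$.

**Theorem 2.** *For every urn and all $2\le k\le n$,*
$$\frac12\Lambda\le D\le\frac n{n-1}\Lambda.\tag{5}$$
*Both constants are asymptotically optimal, and the upper bound never exceeds (1) or (2). With absolute implied constants,*
$$D\asymp\frac{k^2}{n^2}\sum_{i=2}^c\log\Big(1+\min\Big\{\ell_i,\frac{n-1}{r+1}\Big\}\Big).\tag{6}$$

Next we find the extremal urns for given $n,k,c$. Let
$$\boldsymbol\ell^*=(n-c+1,1,\dots,1),\qquad \theta=\frac{\log(32/27)}{\log(4/3)}=0.5905\ldots$$

**Theorem 3.**

*(a) Suppose $k-2\le\theta(n-2)$, as holds whenever $k\le n/2$. Then $D$ is Schur-convex on the urns with given $n$ and $c$. It is therefore minimised by the most balanced urn and maximised by $\boldsymbol\ell^*$. Moreover,*
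$$(c-1)\lambda(1)\le D(n,k,\boldsymbol\ell^*)\le\frac n{n-1}(c-1)\lambda(1),\qquad \lambda(1)=\frac{k(k-1)}{n^2}-\frac rnT_0.\tag{7}$$

*(b) The threshold is exact for every $n\ge4$. If $k-2>\theta(n-2)$ and $c=n-2$, then $\boldsymbol\ell^*$ is not a maximiser.*

*(c) For every $k$, some maximiser satisfies $\ell_2-\ell_c\le1$.*

In the range of (a), the best possible composition-free bound is thus $D\le D(n,k,\boldsymbol\ell^*)$. As $k/n\to s\in(0,1)$,
$$\lambda(1)\to g(s):=s+(1-s)\log(1-s).$$
At $s=1/2$ the optimal coefficient of $c-1$ is $0.1534\ldots$, compared with $0.1931\ldots$ in (2) and $0.25$ in (1). Beyond the threshold, (c) reduces the maximisation to the single parameter $\ell_1$, whose optimal value we do not determine.

Finally, for $2\le c\le n$, define the minimax de Finetti error
$$F(n,k,c)=\sup_P\inf_\mu D\Big(P_k\,\Big\|\int q^{\otimes k}\,d\mu(q)\Big).$$
Here $P$ ranges over exchangeable laws on $\{1,\dots,c\}^n$, $P_k$ is its marginal on $k$ coordinates, and $\mu$ ranges over all mixing measures.

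**Theorem 4.** *We have $F(n,k,c)=\max_{\boldsymbol\ell}D(n,k,\boldsymbol\ell)$. In the range of Theorem 3(a), $F$ equals $D(n,k,\boldsymbol\ell^*)$ and so satisfies (7). For all $k$,*
$$F(n,k,c)\ge\frac{(c-1)k(k-1)}{4n(n-1)}.$$

This answers the question in [3]: linear dependence on the alphabet size is necessary, whatever mixing measure is used.

## 2. An exact expansion

We start from the decomposition of $D$ in [3], where a truncated Newton series is used for a rare colour. Related expansions of entropies in finite differences of the logarithm appear in [9]. Here we keep the whole series and subtract a part that is linear in the colour counts. The remaining coefficients lie in $[0,1]$ and have useful convexity properties.

For integers $j\ge2$ and $\ell\ge0$, put $a_j(\ell)=0$ if $j>\ell$, and otherwise
$$a_j(\ell)=j\binom\ell j\int_0^1\frac{v^{j-1}(1-v)^{\ell-j}}{-\log(1-v)}\,dv .$$
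Define
$$b_j(\ell)=\frac\ell{j-1}-a_j(\ell),\qquad B(\ell)=\sum_{j\ge2}\frac{w_j}j\,b_j(\ell).$$

**Lemma 5.** $\displaystyle D=\sum_{i=1}^cB(\ell_i)-B(n)$.

*Proof.* Let $U_\ell(x)=\log\big(\ell^x/(\ell)_x\big)$ for integers $0\le x\le\ell$. Let $S_\ell$ be the number of drawn balls among $\ell$ specified balls. The likelihood ratio at the count vector $(s_i)$ is
$$\frac{n^k}{(n)_k}\prod_i\frac{(\ell_i)_{s_i}}{\ell_i^{s_i}},$$
so $D=U_n(k)-\sum_i\mathbb E\,U_{\ell_i}(S_{\ell_i})$.

Write $\Delta$ for the forward difference. We have $U_\ell(0)=U_\ell(1)=0$ and, for $x<\ell$,
$$\Delta U_\ell(x)=\log\frac\ell{\ell-x}=\int_0^\infty e^{-\ell y}(e^{xy}-1)\frac{dy}y .$$
Hence, for $2\le j\le\ell$,
$$\Delta^jU_\ell(0)=\int_0^\infty e^{-\ell y}(e^y-1)^{j-1}\frac{dy}y.$$
Substituting $v=1-e^{-y}$ gives
$$\binom\ell j\Delta^jU_\ell(0)=\frac{a_j(\ell)}j.\tag{8}$$
Newton's formula $U_\ell(x)=\sum_j\binom xj\Delta^jU_\ell(0)$ and the moments $\mathbb E\binom{S_\ell}j=\binom\ell jw_j$ now give
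$$\mathbb E\,U_\ell(S_\ell)=\sum_{j\ge2}\frac{w_j}ja_j(\ell)=\ell\lambda(1)-B(\ell).\tag{9}$$
Apply this to each $\ell_i$ and to $\ell=n$, where $S_n=k$. The linear terms cancel because $\sum_i\ell_i=n$. ∎

Newton's formula at $x=\ell$, and (8) with $j=2$ and $\ell\ge2$, also give
$$\sum_{j\ge2}\frac{a_j(\ell)}j=\log\frac{\ell^\ell}{\ell!},\qquad b_2(\ell)=\ell-\ell(\ell-1)\log\frac\ell{\ell-1}.\tag{10}$$

Let $\gamma_m$ be the absolute Gregory coefficients, defined by
$$G(v)=\frac1v+\frac1{\log(1-v)}=\int_0^1\frac{1-(1-v)^t}v\,dt=\sum_{m\ge0}\gamma_mv^m .$$
The binomial series shows that $\gamma_m>0$, $\gamma_0=1/2$ and $\gamma_1=1/12$. Letting $v\uparrow1$ gives $\sum_m\gamma_m=1$.

**Lemma 6.** *If $j\ge\ell+1$, then $b_j(\ell)=\ell/(j-1)$. If $2\le j\le\ell+1$, then*
$$b_j(\ell)=\sum_{m\ge0}\gamma_m\frac{j^{\overline m}}{(\ell+1)^{\overline m}}.\tag{11}$$
*In the latter range, $b_j(\ell)$ is increasing and convex in $j$, decreasing and convex in $\ell$, and*
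$$\frac12\le b_j(\ell)\le\frac12+\frac j{2(\ell+1)}.\tag{12}$$
*For all $j,\ell\ge2$,*
$$\frac{b_j(\ell-1)-b_j(\ell)}j=\frac{b_{j+1}(\ell)-b_j(\ell)}\ell.\tag{13}$$

*Proof.* The first assertion is the definition. For $j\le\ell$, let $V\sim\mathrm{Beta}(j,\ell+1-j)$. Since $\mathbb E[1/V]=\ell/(j-1)$, we have $b_j(\ell)=\mathbb E\,G(V)$, and the beta moments give (11). For $j=\ell+1$, both sides of (11) equal $1$.

Monotonicity and convexity hold term by term. The ratios in (11) are nonincreasing in $m$, which gives (12).

For $j\le\ell$, the coefficient of $\gamma_m$ on each side of (13) is $m\,j^{\overline m}/(j\,\ell^{\overline{m+1}})$. For $j>\ell$, both sides equal $-1/(j(j-1))$. ∎

**Lemma 7.** *We have*
$$\sum_{j\ge2}\frac{w_j}j=T_0,\qquad\sum_{j\ge2}w_j=T_1,\qquad\sum_{j\ge2}(j+1)w_j=T_2,$$
*and $\lambda(1)$ has the value stated in (7).*

*Proof.* For $0\le j\le n$ we have $w_j=\binom{n-j}r/\binom nr$. The standard binomial summations give
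$$\sum_{j\ge0}w_j=\frac{n+1}{r+1},\qquad \sum_{j\ge2}w_j=\frac{\binom{n-1}{r+1}}{\binom nr}=T_1,\qquad\sum_{j\ge2}(j-1)w_j=\frac{\binom n{r+2}}{\binom nr}=\frac{nT_1}{r+2}.$$
This proves the formulas for $T_1$ and $T_2$.

For $0\le k<n$, replacing $k$ by $k+1$ increases $\sum_{j\ge1}w_j/j$ by
$$\frac1n\sum_{i=0}^k\frac{(k)_i}{(n-1)_i}=\frac1{n-k}.$$
Thus $\sum_{j\ge1}w_j/j=H_n-H_r$, which gives $T_0$. The same identity for $(n-1,k-1)$ gives $\sum_{j\ge2}w_j/(j-1)=\frac kn(H_{n-1}-H_r)$. Subtracting $T_0$ gives $\lambda(1)$. ∎

## 3. Proof of Theorem 1

For $\ell\ge1$ and $j\ge2$, put $x=\frac j{\ell+1}$ and $y=\frac{j(j+1)}{(\ell+1)(\ell+2)}$. We claim that
$$-\frac y6\le b_j(\ell)-\frac12-\frac x{12}\le\frac{5y}{12}.\tag{14}$$

If $j\le\ell+1$, then by (11) the middle expression lies in $[0,5y/12]$, because $\sum_{m\ge2}\gamma_m=5/12$.

If $j>\ell+1$, then $y\ge x\ge1\ge b_j(\ell)$, which gives the upper bound. The function $j(j+1)/(j-1)$ is nondecreasing on the integers $j\ge2$, so $b_j(\ell)=\ell/(j-1)\ge1/y$. Hence
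$$b_j(\ell)-\frac x{12}+\frac y6\ge\frac1y+\frac y{12}\ge\frac1{\sqrt3}>\frac12 .$$
This proves (14).

Multiply (14) by $w_j/j$ and sum using Lemma 7. This gives
$$B(\ell)=\frac{T_0}2+\frac{T_1}{12(\ell+1)}+\frac{\xi_\ell\,T_2}{(\ell+1)(\ell+2)},\qquad-\frac16\le\xi_\ell\le\frac5{12}.$$
Also $\xi_n\ge0$, since only indices $j\le n$ contribute. Lemma 5 therefore gives $D-A\le\mathcal E$.

Let $\Sigma=\sum_i\frac1{(\ell_i+1)(\ell_i+2)}$. As $c\ge2$, we have $\frac1{(n+1)(n+2)}\le\Sigma/2$. So
$$D-A\ge-\Big(\frac16+\frac5{24}\Big)T_2\Sigma\ge-\mathcal E .$$

Now let $k\le n/2$. Then $T_2\le4T_1$, and (4) follows from
$$\frac1{\ell+1}+\frac{20}{(\ell+1)(\ell+2)}\le\frac4\ell .$$
This inequality is equivalent to $(3\ell-4)(\ell-2)\ge0$, which holds for all positive integers $\ell$.

To compare (4) with (3), put $u=k(n-2k+2)>0$. By convexity of $1/x$, we have $H_n-H_r\le\log\frac{2n+1}{2r+1}$. Therefore
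$$T_0-\Big(\log\frac nr-\frac k{n-1}\Big)\le\frac k{n(n-1)}+\log\Big(1-\frac k{n(2r+1)}\Big)\le\frac u{n(n-1)(2r+1)}\le\frac u{n^2r}.$$
So the first term on the right of (4) exceeds that of (3) by at most $\frac{(c-1)u}{2n^2r}$.

On the other hand,
$$\frac{k(2n+1)}{12(n-1)r}-\frac{T_1}3>\frac k{6r}-\frac{k(k-1)}{3nr}=\frac u{6nr},\qquad \sum_i\frac1{\ell_i}\ge\frac{c^2}n\ge\frac{4(c-1)}n .$$
So the second term of (3) exceeds that of (4) by more than $\frac{2(c-1)u}{3n^2r}$. Since $2/3>1/2$, the comparison follows. ∎

## 4. Proof of Theorem 2

We use summation by parts:
$$\sum_{j\ge2}w_jx_j=\sum_{J=2}^k(w_J-w_{J+1})\sum_{j=2}^Jx_j.\tag{15}$$
Since $w_j$ is nonincreasing, an inequality between such weighted sums follows from the same inequality for all partial sums with $J\le k$.

### The lower bound

We show that, for integers $1\le p\le q$ and $N=p+q$,
$$B(p)+B(q)-B(N)\ge\tfrac12\lambda(p).\tag{16}$$
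Taking $p=\ell_i$ and $q=\ell_1+\dots+\ell_{i-1}$ and summing over $i\ge2$ then gives $D\ge\Lambda/2$.

Let $e_j=b_j(p)+b_j(q)-b_j(N)-\frac12h_j(p)$. For $j\le q+1$, Lemma 6 gives $b_j(q)\ge b_j(N)$ and $b_j(p)\ge\frac12h_j(p)$, so $e_j\ge0$. For $j\ge q+1$,
$$(j-1)e_j=N-\frac p2-(j-1)b_j(N),$$
which is nonincreasing in $j$ by Lemma 6. Thus $e_j$ changes sign at most once, from nonnegative to negative.

All partial sums of $\sum_{j\ge2}e_j/j$ are therefore nonnegative if the full sum is. By (10) and $\sum_{j\ge2}h_j(p)/j=H_p$, the full sum is
$$\log\frac{N^Np!\,q!}{N!\,p^pq^q}-\frac{H_p}2\ \ge\ \frac12\log\frac{2\pi pq}N-\frac{1+\log p}2\ \ge\ \frac12\log\frac\pi e>0 .$$
The first inequality uses the fact that the remainder in Stirling's formula for $\log m!$ is positive and decreasing. Now (15) gives (16).

### The upper bound

It suffices to prove
$$B(L)-B(n)\le\frac{n-L}{n-1}\lambda(1)\qquad(1\le L\le n),\tag{17}$$
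$$B(\ell)+\frac\ell{n-1}\lambda(1)\le\frac n{n-1}\lambda(\ell)\qquad(1\le\ell\le n/2).\tag{18}$$
Indeed, in Lemma 5 we can apply (17) with $L=\ell_1$, and then (18) to $\ell_2,\dots,\ell_c$.

*Proof of (17).* Fix $2\le J\le k$. By (13),
$$Q_J:=\sum_{j=2}^J\frac{b_j(L)-b_j(n)}j=\sum_{\ell=L+1}^n\frac{b_{J+1}(\ell)-b_2(\ell)}\ell.\tag{19}$$
For $\ell\le J$, the summand on the right is at most $\frac1J-\frac1{2\ell}\le\frac1{2J}$. For $\ell>J$, use convexity in $j$, together with $b_2(\ell)\ge\frac12$ and $b_{\ell+1}(\ell)=1$. This bounds the summand by $\frac{J-1}{2\ell(\ell-1)}$. With $M=\max\{J,L\}$, we obtain
$$Q_J\le\frac{M-L}{2J}+\frac{J-1}{2M}\cdot\frac{n-M}n .$$
Both $\frac{M-L}{J-1}$ and $\frac{n-M}n$ are at most $\frac{n-L}{n-1}$. Hence
$$Q_J\le\frac{n-L}{n-1}\cdot\frac{J-1}J=\frac{n-L}{n-1}\sum_{j=2}^J\frac1{j(j-1)},$$
and (15) gives (17).

*Proof of (18).* We check that $(n-1)b_j(\ell)+\frac\ell{j-1}\le nh_j(\ell)$ for each $j$. For $j>\ell$ this is an equality. For $2\le j\le\ell$ it reads
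$$\frac{\ell+1-j}{j-1}\le(n-1)\big(1-b_j(\ell)\big).$$
For $j\ge3$ this follows from (12) and $n-1\ge\ell+1$. For $j=2$, (10) and $\log\frac\ell{\ell-1}\ge\frac2{2\ell-1}$ give $1-b_2(\ell)\ge\frac{\ell-1}{2\ell-1}$. This suffices because $n-1\ge2\ell-1$, and (5) is proved.

### The remaining assertions

*Optimality.* For $k=c=2$ we have $D/\Lambda=b_2(\ell_1)+b_2(\ell_2)-b_2(n)$. As $n\to\infty$, this tends to $1/2$ if $\ell_2\to\infty$, and to $1$ if $\ell_2=1$.

*Comparison with (1) and (2).* We have $\Lambda\le(c-1)T_0$, and
$$\frac n{n-1}T_0=\sum_{m=1}^{k-1}\frac m{(n-1)(n-m)}=\frac n{n-1}\sum_{j=1}^{k-1}\frac{k-j}{(n-j)(n-j+1)}.$$
The middle expression is at most $\frac{k(k-1)}{2(n-1)(r+1)}$, as in (1). The last is at most
$$\sum_{j=1}^{k-1}\frac{k-j}{(n-j)^2}=\sum_{j=1}^{k-1}\Big(\frac1{n-j}-\frac r{(n-j)^2}\Big)\le\log\frac{n-1}r-r\Big(\frac1{r+1}-\frac1n\Big),$$
which is the bracket in (2).

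*Proof of (6).* Put $z=\min\{\ell,\frac{n-1}{r+1}\}\ge1$. The terms of $\lambda(\ell)$ with $j\le z+1$ total at most $w_2\log(1+z)$. The remaining terms total at most $w_2$. If $z=\ell$, this follows from $h_j(\ell)=\ell/(j-1)$. Otherwise it follows from $\sum_{j\ge2}w_j=T_1=w_2z$.

For $3\le j\le n$, the ratio $w_j/w_2$ is the probability that a random $r$-subset of $n-2$ points avoids $j-2$ given points. It is therefore at least $1-\frac{r(j-2)}{n-2}$. So for $2\le j\le(z+3)/2$ we have $w_j\ge w_2/2$ and $h_j(\ell)=1$. Hence $\lambda(\ell)\asymp w_2\log(1+z)$. Since $w_2\asymp k^2/n^2$, (6) follows. ∎

**Remark (rare colours).** Every summand on the right of (19) is at most $\frac{J-1}{2\ell(\ell-1)}$. So (15) also gives, for all $c$ and $k$,
$$D\le\sum_{i\ge2}\Big(\ell_i\lambda(1)-\sum_{j=2}^{\ell_i}\frac{w_j}ja_j(\ell_i)\Big)+\frac{T_1}2\Big(\frac1{\ell_1}-\frac1n\Big).\tag{20}$$
This strictly improves [3, Proposition 1.2]. For $\boldsymbol\ell=(n-\ell,\ell)$ and $k\le n/2$, that bound is
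$$\ell\Big(g(k/n)-\frac k{2n(n-1)}\Big)-\frac{w_2}2a_2(\ell)-\frac{w_3}3a_3(\ell)+\frac{k\ell}{(n-1)(n-\ell)r}.$$
Since $B(n-1)\ge B(n)$ by Lemma 6, direct calculation gives
$$\lambda(1)\le D(n,k,(n-1,1))=g(k/n)-\frac{k\,b_2(n)}{n^2}\le g(k/n)-\frac k{2n^2}.$$
Thus (20) exceeds the first three terms of that bound by at most $\frac{k\ell}{2n^2(n-1)}+\frac{T_1\ell}{2n(n-\ell)}$. Each of these two quantities is less than half of its fourth term.

## 5. Proof of Theorem 3

Write $\delta f(\ell)=f(\ell+1)-2f(\ell)+f(\ell-1)$. Suppose a ball moves from a colour of size $p\ge2$ to another colour of size $q\ge p$. By Lemma 5, $D$ changes by
$$\sum_{\ell=p}^q\delta B(\ell).\tag{21}$$
We therefore study the sign of $\delta B$.

### Two auxiliary sequences

For $\ell\ge2$, let
$$N_\ell=\frac{a_{\ell+1}(\ell+1)}{\ell+1}=\int_0^1\frac{v^\ell\,dv}{-\log(1-v)},\qquad \varepsilon_\ell=\ell\log\frac{\ell+1}\ell-(\ell-1)\log\frac\ell{\ell-1},$$
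and put $\eta_\ell=\varepsilon_\ell/N_\ell$. Note that $\varepsilon_\ell$ is the second difference of $\log(\ell^\ell/\ell!)$.

Put $\phi(x)=b_2(x)-\frac12$. Then $\phi(0)=-\frac12$, and (10) gives
$$\phi(x)=\int_0^1\frac{t(1-t)}{x-t}\,dt\qquad(x\ge1),\tag{22}$$
$$\zeta_\ell:=\ell(\ell+1)\varepsilon_\ell-\tfrac12=(\ell+1)\phi(\ell)-\ell\phi(\ell+1)=\int_0^1t(1-t)\Big(\frac{1+t}{\ell-t}+\frac{1-t}{\ell+1-t}\Big)dt.\tag{23}$$
Thus $\ell(\ell+1)\varepsilon_\ell$ is positive and decreasing.

On the other hand, $\ell(\ell+1)N_\ell$ is the mean of $\frac{v}{-(1-v)\log(1-v)}$ under $\mathrm{Beta}(\ell,2)$. This function is increasing, since it equals $(e^y-1)/y$ when $v=1-e^{-y}$. The beta laws increase stochastically with $\ell$, so $\ell(\ell+1)N_\ell$ is increasing. Consequently $\eta_\ell$ is decreasing.

By (8), $N_\ell=\sum_{i=0}^\ell(-1)^{i+1}\binom\ell i\log(i+1)$. Hence
$$\eta_2=\frac{\log(9/8)}{\log(4/3)}=1-\theta,\qquad \eta_4=\frac{\log(16875/16384)}{\log(4096/3645)}=0.253\ldots<0.26.$$

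### Parts (a) and (b)

Fix $\ell\ge2$. By Lemma 6, $\delta b_j(\ell)\ge0$ for $j\le\ell$. By definition, $\delta b_{\ell+1}(\ell)=-(\ell+1)N_\ell$, and $\delta b_j(\ell)=0$ for $j>\ell+1$. So at most one term of $\delta B(\ell)$ is negative, and none is when $\ell\ge k$.

By (10), $\sum_{j\ge2}\delta b_j(\ell)/j=-\varepsilon_\ell$. Hence $\sum_{j=2}^\ell\delta b_j(\ell)/j=N_\ell-\varepsilon_\ell$. As $w_j$ is nonincreasing, for $2\le\ell\le n-1$ we get
$$\delta B(\ell)\ge w_\ell(N_\ell-\varepsilon_\ell)-w_{\ell+1}N_\ell=w_\ell N_\ell\Big(\frac r{n-\ell}-\eta_\ell\Big),\tag{24}$$
with equality when $\ell=2$.

The hypothesis of (a) says that $r\ge\eta_2(n-2)$. Since $\eta_\ell$ decreases, we then have $\delta B(\ell)\ge0$ for all $\ell\ge2$. By (21), $D$ is Schur-convex.

Being convex and bounded on the positive integers, $B$ is nonincreasing there. Hence
$$D(n,k,\boldsymbol\ell^*)=(c-1)\lambda(1)+B(n-c+1)-B(n)\ge(c-1)\lambda(1).$$
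The upper bound in (7) is Theorem 2.

Under the hypothesis of (b), equality in (24) gives $\delta B(2)<0$. The urn $(2,2,1,\dots,1)$ then has larger $D$ than $(3,1,\dots,1)$.

### Part (c)

We claim that, for $2\le\ell\le n-2$,
$$\delta B(\ell)\ge0\quad\Longrightarrow\quad\delta B(\ell+1)\ge0.\tag{25}$$
For $\ell=2$, the premise is the hypothesis of (a), so the conclusion holds. Let $\ell\ge3$. If $r\ge0.26(n-4)$, the conclusion follows from (24) and $\eta_{\ell+1}\le\eta_4$. We may therefore assume that $r<0.26(n-4)$, which gives
$$\rho:=\frac{r+1}{n+1}<0.26 .$$

Number the balls, and let $R_m$ count the undrawn balls among the first $m$. By (9),
$$B(\ell)=\ell\lambda(1)+\frac rn\log\ell!-\mathbb E\log R_\ell!-\frac kn\log\frac{\ell^\ell}{\ell!}.$$
Put $R=R_{\ell+1}$. By exchangeability, the second difference of $\mathbb E\log R_\ell!$ equals
$$\mathbb E\Big[\log\frac R{R-1}\,;\ \text{balls }\ell\text{ and }\ell+1\text{ are both undrawn}\Big].$$
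Given $R$, that event has probability $\frac{R(R-1)}{\ell(\ell+1)}$. By (10), the second difference is thus $\frac{\mathbb E[R-b_2(R)]}{\ell(\ell+1)}$. Likewise, the second difference of $\log\ell!$ is $\frac{\ell+1-b_2(\ell+1)}{\ell(\ell+1)}$. Since $\mathbb ER=r(\ell+1)/n$, we obtain
$$\ell(\ell+1)\,\delta B(\ell)=\mathbb E\,\phi(R_{\ell+1})-\frac rn\phi(\ell+1)-\frac kn\zeta_\ell .$$

Let $Z_m$ have the hypergeometric law
$$p_m(x)=\binom{r+1}x\binom k{m-x}\Big/\binom{n+1}m .$$
Then $x\,p_{\ell+2}(x)=\rho(\ell+2)\,\mathbb P(R_{\ell+1}=x-1)$. Define $\psi(0)=0$ and $\psi(x)=x\phi(x-1)$ for $x\ge1$. The identity for $\delta B(\ell)$ becomes
$$\rho\,\ell(\ell+1)(\ell+2)\,\delta B(\ell)=\mathbb E\,\psi(Z_{\ell+2})-\beta_\ell,\qquad \beta_\ell=\rho(\ell+2)\Big(\frac rn\phi(\ell+1)+\frac kn\zeta_\ell\Big).\tag{26}$$
This holds for all $2\le\ell\le n-1$.

By (22) and (23), $\beta_\ell$ is positive and decreasing in $\ell$. Also $5\phi(4)\le5/18$ and $5\zeta_3=60\log\frac{256}{243}-\frac52=0.626\ldots$ So for $\ell\ge3$,
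$$0<\beta_\ell<0.26\times0.63<\tfrac16 .$$
We have $\psi(0)=0$ and $\psi(1)=-\frac12$, while (22) gives $\psi(x)>\frac16$ for $x\ge2$. Hence $\psi-\beta_\ell$ is negative on $\{0,1\}$ and positive for $x\ge2$.

We finish with the standard single-crossing argument. Let $I_+$ and $I_-$ be the means of the positive and negative parts of $\psi-\beta_\ell$ under $p_{\ell+2}$. Let $I'_+$ and $I'_-$ be their means under $p_{\ell+3}$. Log-concavity of the binomial coefficients gives
$$p_{\ell+3}(x)\,p_{\ell+2}(y)\le p_{\ell+2}(x)\,p_{\ell+3}(y)\qquad(x<y),$$
and therefore $I'_-I_+\le I_-I'_+$.

If $\delta B(\ell)\ge0$, then $I_+\ge I_-$, and $I_+>0$ because $\psi-\beta_\ell$ never vanishes. It follows that $I'_+\ge I'_-$. Thus $\mathbb E\,\psi(Z_{\ell+3})\ge\beta_\ell\ge\beta_{\ell+1}$, and (26) proves (25).

By (25), there is $m\in\{2,\dots,n\}$ such that $\delta B(\ell)<0$ for $2\le\ell<m$ and $\delta B(\ell)\ge0$ for $m\le\ell<n$. Choose a maximiser with $\ell_1$ as large as possible.

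If $\ell_2\ge m$, then by (21), moving a ball from colour $2$ to colour $1$ does not decrease $D$. This contradicts the choice of maximiser, so $\ell_2<m$. If now $\ell_2-\ell_c\ge2$, moving a ball from colour $2$ to colour $c$ changes $D$ by
$$-\sum_{\ell=\ell_c+1}^{\ell_2-1}\delta B(\ell)>0,$$
again a contradiction. Hence $\ell_2-\ell_c\le1$. ∎

## 6. Proof of Theorem 4

The upper bound follows the argument of [3, Proposition 1.3]. Given its empirical distribution, an exchangeable sequence is a uniformly random ordering of an urn. Take $\mu$ to be the law of the empirical distribution. Joint convexity of relative entropy bounds the error by the largest value of $D$ over urns with at most $c$ colours. An urn with fewer than $c$ colours arises by merging colours in an urn with exactly $c$, and merging cannot increase $D$. Hence $F\le\max_{\boldsymbol\ell}D$.

For the lower bound, we show that for every urn, sampling with replacement is the best approximation among all i.i.d. mixtures. For $c=n$ this is due to Song, Attiah and Yu [5], and its total variation analogue to Diaconis and Freedman [10].

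Let $(X_1,\dots,X_n)$ be a uniformly random ordering of the urn, with law $P$, and put $p=\boldsymbol\ell/n$. Given any probability vector $q$, assign the weight $q_i/p_i$ to each ball of colour $i$. The $n$ weights are nonnegative and have mean $1$. Their $k$th elementary symmetric mean is
$$\mathbb E\prod_{t=1}^k\frac{q_{X_t}}{p_{X_t}},$$
and it is at most $1$ by Maclaurin's inequality.

Write $X=(X_1,\dots,X_k)$. Every mixture $M=\int q^{\otimes k}d\mu(q)$ therefore satisfies $\mathbb E[M(X)/p^{\otimes k}(X)]\le1$. Jensen's inequality gives
$$D(P_k\|M)=D(n,k,\boldsymbol\ell)-\mathbb E\log\frac{M(X)}{p^{\otimes k}(X)}\ge D(n,k,\boldsymbol\ell).$$
Thus $F=\max_{\boldsymbol\ell}D$. The remaining assertions follow from Theorem 3(a), and from Theorem 2 together with $\lambda(\ell)\ge w_2/2$. ∎
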